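\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\title[Chaotic Relaxation Oscillations]%
{Chaotic Relaxation Oscillations\\ for Predator-Prey Systems\\ with a Maturation Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the predator-prey system with logistic prey and one discrete delay in the recruitment of the predator, which goes back to Wangersky and Cunningham. Chaos in this system has been known from simulations only. We prove that the system has a hyperbolic horseshoe throughout an unbounded region of parameters. The result holds for every smooth functional response with positive slope at zero, provided that the death rate of the predator is not an integer multiple of the growth rate of the prey. The number of predator generations between successive crashes of the prey can be prescribed arbitrarily within a wide range. In particular, for the linear functional response, every sufficiently large carrying capacity leads to chaos for an interval of delays.
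\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

A predator-prey system in which consumed prey is turned into adult predators after a time $\tau$ is given by
\begin{equation}\label{model}
\begin{aligned}
&\dot x(t)=rx(t)\Big(1-\frac{x(t)}{K}\Big)-y(t)\,p(x(t)),\\
&\dot y(t)=-d\,y(t)+c\,e^{-d_0\tau}\,y(t-\tau)\,p(x(t-\tau)).
\end{aligned}
\end{equation}
Here $x$ is the prey and $y$ is the adult predator. The prey has growth rate $r>0$ and carrying capacity $K>0$. The predator has yield $c>0$, adult death rate $d>0$ and juvenile death rate $d_0\ge0$. We assume that the functional response is of class $C^2$ on $[0,\infty)$, with
\begin{equation}\label{cond_p}
p(0)=0,\qquad p'(0)>0,\qquad p(x)>0\ \text{ for }x>0 .
\end{equation}
For linear $p$ and $d_0=0$, this is the model of Wangersky and Cunningham \cite{WC}. The stage-structured version is due to Gourley and Kuang \cite{GK}.

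Periodic solutions of \eqref{model} have been studied mainly through bifurcation theory. Stability switches and Hopf bifurcations were treated in \cite{GK} and by Cooke, Elderkin and Huang \cite{CEH}. Li, Lin and Wang \cite{LLW} showed that the global Hopf branches are bounded and nested. For the linear response, Forde \cite{Forde} asked whether more than one periodic orbit can exist, and gave a numerical example that suggests chaos (see the account in \cite{FW}). Fan and Wolkowicz \cite{FW} found numerically a period-doubling cascade and a strange attractor, and they expected similar dynamics for the Holling type II response. To our knowledge, chaos has not been proved for \eqref{model} with any functional response.

Proofs of chaos are available for other delay equations. For scalar equations with specially constructed feedback, see an der Heiden and Walther \cite{HW} and Lani-Wayda and Walther \cite{LW}. For the Mackey--Glass equation, see the recent preprint \cite{MG}. Kashchenko \cite{Kas} reduced a different predator-prey system, with several delays and a large parameter, to one-dimensional maps. Without delay, Pireddu and Zanolin \cite{PZ} obtained chaos in a periodically forced Volterra system.

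In this paper we prove that \eqref{model} is chaotic. Let
\[
R=\frac{c\,e^{-d_0\tau}p(K)}{d}
\]
be the reproduction number of the predator. We assume that
\begin{equation}\label{cond_r}
d/r\ \text{ is not an integer},
\end{equation}
which is true whenever $d<r$. We show that there is a number $\tau_0$ such that \eqref{model} has a hyperbolic horseshoe for all parameters with
\begin{equation}\label{region}
d\tau\ge\tau_0\qquad\text{and}\qquad \sqrt{d\tau}\,\log(d\tau)\le R\le d\tau .
\end{equation}
The symbols of the horseshoe count generations of the predator. Let $N=\lfloor R^2(\log R)^{-5/2}\rfloor$, and let $(n_i)_{i\in\mathbb Z}$ be any sequence of integers in $[N,2N]$. Then there is a positive solution on $\mathbb R$ for which the $i$-th interval with $x>K/2$ has length $(n_i+o(1))(\tau+1/d)$, as $d\tau\to\infty$.

These solutions are relaxation oscillations. While the prey is abundant, the predator appears in separate pulses, one for each generation, as in the generation cycles described by Godfray and Hassell \cite{GH}. The first large pulse makes the prey crash. The prey returns when its accumulated growth rate balances its accumulated loss. This balance is the {\em entry-exit relation} of slow-fast systems (see De Maesschalck and Schecter \cite{DS}). Hsu \cite{Hsu} used it along the predator axis to construct return maps for \eqref{model} with $\tau=0$ and small $d$. Those theorems concern ordinary differential equations, so we prove directly the form of the relation that we need.

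In Section \ref{sec_map} we state the asymptotics of a return map and deduce the horseshoe from them. Section \ref{sec_ex} applies the result to the usual functional responses. The asymptotics are proved in Section \ref{sec_proof}, and Section \ref{sec_disc} is a discussion.

\begin{remark}
The number $\tau_0$ depends only on $r/d$ and on the function $x\mapsto p(Kx)/p(K)$ on $[0,1]$. No monotonicity of $p$ or of the prey-isocline is required.
\end{remark}

\section{The Return Map}\label{sec_map}

We replace $t$, $\tau$, $x$, $y$, $r$ and $p(\cdot)$ by $d\,t$, $d\tau$, $x/K$, $p(K)y/(dK)$, $r/d$ and $p(K\,\cdot)/p(K)$. Then $p(1)=1$, and \eqref{model} becomes
\begin{equation}\label{sys}
\begin{aligned}
&\dot x=rx(1-x)-w=p(x)\big(F(x)-y\big),\\
&\dot y=-y+R\,w(t-\tau),\qquad\text{where } w=y\,p(x).
\end{aligned}
\end{equation}
Here $F(x)=r(1-x)/q(x)$, and $q(x)=p(x)/x$ is positive and $C^1$ on $[0,1]$. Put $\bar y=F(0)=r/q(0)$. A solution with positive initial data and $x<1$ exists for all later times, and keeps $0<x<1$ and $y>0$. Our assumptions now say that $1/r$ is not an integer and that
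\begin{equation}\label{range}
\sqrt\tau\,\log\tau\le R\le\tau .
\end{equation}

In this section and in Section \ref{sec_proof}, $r$ and $p$ are fixed, and $C$ denotes constants that depend only on them. The symbols $O$, $o$ and $\asymp$ refer to $\tau\to\infty$. They are uniform in $R$ satisfying \eqref{range} and in all other variables. Let
\[
\ell=\log R,\qquad N=\lfloor R^2\ell^{-5/2}\rfloor,\qquad \Lambda=N\ell .
\]
By \eqref{range},
\begin{equation}\label{scales}
\tau=o(\Lambda)\qquad\text{and}\qquad \Lambda=o(\tau^2).
\end{equation}
We call a quantity {\em exponentially small} if it is $O(e^{-\delta\Lambda})$ for some $\delta=\delta(r,p)>0$. It remains so after multiplication by $e^{O(\tau)}$, and in particular by powers of $R$ and $\Lambda$.

Without predators, the prey recovers along $X(t)=1/(1+e^{-rt})$. Set
\[
P(t)=p(X(t)),\qquad t_0=-\Lambda/4,\qquad \sigma=X(t_0).
\]
Note that $\sigma$ is exponentially small. Our cross section is
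\[
\Sigma=\big\{(x,y)\in C([-\tau,0],(0,\infty)^2):\ x(0)=\sigma\big\}.
\]
We identify $\Sigma$ with $\mathbb R\times Z$, where $Z=\{z\in C([-\tau,0],\mathbb R^2):z(0)=0\}$, through the coordinates
\begin{equation}\label{coord}
L=-\log y(0)-t_0,\qquad
z(s)=R^3\Big(\log\frac{x(s)}{x(0)}-rs,\ \log\frac{y(s)}{y(0)}+s\Big).
\end{equation}
All norms are maximum norms, and $\mathcal B$ is the closed unit ball of $Z$. Given a point of $\Sigma$, consider the solution with this history at time $t_0$. Let $t_*$ be the first time after $t_0$ at which $x=\sigma$ and $\dot x>0$. The history at time $t_*$ defines the return map
\[
\Pi(L,z)=\big(f(L,z),\,g(L,z)\big).
\]

Let $m=\lfloor1/r\rfloor$. Since $1/r$ is not an integer,
\[
\nu=\min\{1-mr,\ (m+1)r-1\}>0 .
\]
The function $\varphi(t)=P(t)e^{(mr-1)t}$ therefore satisfies $\varphi(t)\le Ce^{-\nu|t|}$. Define
\begin{equation}\label{def_A}
\mu=\int_{-\infty}^\infty\varphi\,dt,\qquad A_0=1,\qquad
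A_j=\frac{R\,q(0)\,e^{(1-jr)\tau}}{jr}\,A_{j-1}\quad(1\le j\le m).
\end{equation}
In the main case $r>1$ we simply have $m=0$ and $A_m=1$. For integers $n\in[N,2N]$ let
\begin{equation}\label{def_chi}
\chi_n(L)=\frac{\mu A_m}{\bar y}\,R^ne^{-L},\qquad
I_n=\{L:\ \Lambda/2\le\chi_n(L)\le3\Lambda\}.
\end{equation}
The intervals $I_n$ have length $\log6$, they are disjoint for large $\tau$, and
\begin{equation}\label{In}
L=n\ell+O(\tau)\qquad\text{for }L\in I_n .
\end{equation}

The function $\chi_n$ has the following informal meaning. When the prey recovers, the predator is reduced to a seed of size $\mu A_me^{-L}$. Each generation multiplies it by $R$, so the $n$-th pulse has integral $\bar y\chi_n(L)$. If this pulse causes the crash, the prey needs a time $\chi_n(L)$ to recover. During that time the predator decays at rate one, so the next value of $L$ is about $\chi_n(L)$.

\begin{theorem}\label{thm_map}
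Let $\tau$ be sufficiently large, let $R$ satisfy \eqref{range}, and let $N\le n\le 2N$. Then $\Pi$ is defined and of class $C^1$ on $I_n\times\mathcal B$, and on this set
\begin{equation}\label{est_map}
\begin{gathered}
f=\chi_n(L)+o(\Lambda),\qquad
\partial_Lf=-\chi_n(L)+o(\Lambda),\qquad \|\partial_zf\|=o(\Lambda),\\
\|g\|+\|Dg\|=o(1).
\end{gathered}
\end{equation}
Moreover, $\{t\in[t_0,t_*]:x(t)>1/2\}$ is an interval of length $n(\tau+1)+o(\tau)$.
\end{theorem}

We postpone the proof to Section \ref{sec_proof}, and first derive our main result.

\begin{theorem}\label{thm_chaos}
There is $\tau_0=\tau_0(r,p)$ such that, for all $\tau\ge\tau_0$ and all $R$ satisfying \eqref{range}, the map $\Pi$ has a compact invariant set $\Omega$ with the following properties.
\begin{itemize}
\item[(i)] $\Pi|_\Omega$ is topologically conjugate to the full shift on $\{N,\dots,2N\}^{\mathbb Z}$.
\item[(ii)] $\Omega$ is uniformly hyperbolic, with one unstable direction.
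\item[(iii)] Each sequence $(n_i)$ corresponds to a positive solution of \eqref{sys} on $\mathbb R$. The successive components of $\{t:x(t)>1/2\}$ have lengths $n_i(\tau+1)+o(\tau)$.
\end{itemize}
In particular, $\Pi|_\Omega$ has topological entropy $\log(N+1)$, and \eqref{sys} has infinitely many hyperbolic periodic orbits.
\end{theorem}

\begin{proof}
We write the map in cross form, following Shilnikov \cite{Sh}. By \eqref{In}, all the intervals $I_n$ lie in $J=[0.9\Lambda,2.1\Lambda]$. By \eqref{est_map}, for each $z\in\mathcal B$ the function $f(\cdot,z)$ has slope at most $-\Lambda/3$ on $I_n$, and it maps $I_n$ onto an interval that contains $J$. Hence for $L'\in J$ the equation $f(L,z)=L'$ has a unique solution $L=\psi_n(L',z)\in I_n$. Again by \eqref{est_map}, for large $\tau$ both $\psi_n$ and $g|_{I_n\times\mathcal B}$ have Lipschitz constant at most $1/2$, and $g$ takes values in $\mathcal B$.

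Fix a sequence $(n_i)$. The operator
\[
(L_i,z_i)_{i\in\mathbb Z}\ \longmapsto\ \big(\psi_{n_i}(L_{i+1},z_i),\ g(L_{i-1},z_{i-1})\big)_{i\in\mathbb Z}
\]
is a contraction of $\prod_i(I_{n_i}\times\mathcal B)$ in the supremum metric. Its fixed point is the unique full orbit of $\Pi$ with $(L_i,z_i)\in I_{n_i}\times\mathcal B$ for all $i$. Put $\pi((n_i))=(L_0,z_0)$, and let $\Omega$ be the range of $\pi$. Then $\pi$ intertwines the shift with $\Pi$. Joining the pieces of solutions along the orbit gives (iii).

Suppose that two sequences agree for $|i|\le k$. The distances $\Delta_i$ between their orbits satisfy $\Delta_i\le2$ for $|i|\le k$, and $\Delta_i\le\frac12\max\{\Delta_{i-1},\Delta_i,\Delta_{i+1}\}$ for $|i|<k$. Thus $\Delta_0\le2^{1-k}$, and $\pi$ is continuous.

A positive solution on $\mathbb R$ is determined by its restriction to any interval $[s-\tau,s]$. Indeed, the second equation of \eqref{sys} gives $w$ on $[s-2\tau,s-\tau]$. The first equation then gives $x$ on that interval, and $y=w/p(x)$. So a point of $\Omega$ determines all its earlier and later returns, and $\pi$ is injective. Since the sequence space is compact, (i) follows.

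For (ii), consider a sequence $v_i=(\hat L_i,\hat z_i)$ with $v_{i+1}=D\Pi(L_i,z_i)v_i$ along an orbit in $\Omega$. In cross form, this recurrence expresses $\hat L_i$ through $(\hat L_{i+1},\hat z_i)$, and $\hat z_{i+1}$ through $v_i$, by linear maps of norm at most $1/2$. By the contraction principle, for each $\hat z_0$ there is exactly one bounded solution on $i\ge0$. It satisfies $|\hat L_0|\le\frac12\|\hat z_0\|$ and $\|v_1\|\le\frac12\|v_0\|$. Likewise, for each $\hat L_0$ there is exactly one bounded solution on $i\le0$. It satisfies $\|\hat z_0\|\le\frac12|\hat L_0|$ and $\|v_{-1}\|\le\frac12\|v_0\|$. The initial vectors of these two families form invariant, uniformly complementary subspaces, and the second subspace has dimension one.
\end{proof}

In the original variables, Theorem \ref{thm_chaos} applies in the region \eqref{region}. We say that \eqref{model} {\em has a horseshoe} when the conclusions of that theorem hold.

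\begin{corollary}\label{cor}
Assume \eqref{cond_p} and \eqref{cond_r}. There is a number $R_*$, depending only on $\tau_0$ and $d_0/d$, such that if $c\,p(K)/d\ge R_*$, then \eqref{model} has a horseshoe for all $\tau$ in a nonempty open interval.
\end{corollary}

\begin{proof}
Take $R_*=\tau_0e^{d_0\tau_0/d}$. Since $R$ is a nonincreasing function of $\tau$, the equation $R=d\tau$ has a unique root $\tau_1$, and $d\tau_1\ge\tau_0$. At this root, $R>\sqrt{d\tau_1}\log(d\tau_1)$. Hence \eqref{region} holds for all $\tau>\tau_1$ close enough to $\tau_1$.
\end{proof}

\section{The Classical Functional Responses}\label{sec_ex}

In this section we use the original parameters and assume \eqref{cond_r}.

\begin{ex}\label{ex_linear}
Let $p(x)=kx$ with $k>0$, and fix $r$ and $d$.
\begin{itemize}
\item[(i)] If $d_0=0$ and $R=ckK/d$ is sufficiently large, then \eqref{model} has a horseshoe for every delay with
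\[
R\le d\tau\le\Big(\frac{R}{2\log R}\Big)^2 .
\]
\item[(ii)] Fix also $c$, $k$ and $d_0\ge0$. Then, for every sufficiently large $K$, system \eqref{model} has a horseshoe for an open interval of delays.
\end{itemize}
\end{ex}

\begin{proof}
Here $p(Kx)/p(K)=x$, so $\tau_0$ depends only on $r/d$. In (i) we have $\log(d\tau)\le2\log R$, so \eqref{region} holds once $R$ is large. Statement (ii) follows from Corollary \ref{cor}.
\end{proof}

\begin{remark}
Case (i) is the model of \cite{WC}. Case (ii) with $d_0=d$ is the model of \cite{Forde,FW}, which can therefore have infinitely many periodic orbits. For $\tau=0$ all its positive solutions converge to an equilibrium (see \cite{FW}), so the chaos is caused by the delay alone.
\end{remark}

\begin{ex}
Let $k,k'>0$, and let $p$ be the Holling type II, Holling type IV or Ivlev response,
\[
p(x)=\frac{kx}{k'+x},\qquad p(x)=\frac{kx}{1+k'x^2},\qquad p(x)=k(1-e^{-k'x}).
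\]
Fix $r$, $d$, $d_0$ and $K$. Then, for every sufficiently large yield $c$, system \eqref{model} has a horseshoe for an open interval of delays.
\end{ex}

\begin{proof}
Each of these functions satisfies \eqref{cond_p}, and $\tau_0$ does not depend on $c$. Hence Corollary \ref{cor} applies.
\end{proof}

\section{Proof of the Asymptotics}\label{sec_proof}

The proof of Theorem \ref{thm_map} rests on three lemmas. Lemma \ref{lem_pulse} describes an explicit train of pulses. Lemma \ref{lem_growth} shows that the predator follows this train, and Lemma \ref{lem_crash} controls the crash of the prey.

Fix $n\in[N,2N]$ and $(L,z)\in I_n\times\mathcal B$. Put
\[
M=\bar y\chi_n(L),\quad T=n(\tau+1),\quad D=\sqrt{n\ell},\quad \kappa=\sqrt{\ell/n},\quad h=\frac{M}{\sqrt{2\pi n}},
\]
and let $G(t)=h\,e^{-(t-T)^2/(2n)}$, so that $\int G\,dt=M$. Since $n\asymp R^2\ell^{-5/2}$, we have
\[
M\asymp\Lambda\asymp R^2\ell^{-3/2},\qquad h\asymp R\ell^{-1/4},\qquad D\asymp R\ell^{-3/4},\qquad 1/\kappa\asymp R\ell^{-7/4}.
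\]
In particular,
\begin{equation}\label{orders}
h=o(R),\qquad D=o(\tau),\qquad 1/\kappa=o(R),\qquad R/\kappa=o(\Lambda).
\end{equation}

For $j\ge1$ let $\gamma_j(s)=s^{j-1}e^{-s}/(j-1)!$ for $s>0$, and $\gamma_j(s)=0$ otherwise. Put $\varphi_0=\varphi$ and $\varphi_j=\varphi*\gamma_j$, so that $\dot\varphi_j+\varphi_j=\varphi_{j-1}$. Define
\begin{gather*}
E_j(t)=A_je^{(jr-1)t}\quad(0\le j\le m),\qquad
S(t)=A_m\sum_{j\ge1}R^j\varphi_j(t-j\tau),\\
Y=e^{-L}\Big(\sum_{j\le m}E_j+S\Big),\qquad
W=e^{-L}\Big(q(0)e^{rt}\sum_{j<m}E_j+PE_m+S\Big).
\end{gather*}

\begin{lemma}\label{lem_pulse}
The functions $Y$ and $W$ have the following properties.
\begin{itemize}
\item[(i)] On $\mathbb R$ we have $\dot Y=-Y+RW(t-\tau)$ and $W=(1+O(R^{-3}))PY$. For $t\le t_0$ we have $Y=(1+O(R^{-3}))e^{-L-t}$. On $[t_0,\tau]$ the function $Y$ is exponentially small.
\item[(ii)] For $t_0\le t\le T+2D$,
\[
Y(t)=(1+o(1))\sum_{i=0}^4R^{-i}\,G\big(t+i(\tau+1)\big)+O(R^{-3}).
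\]
\item[(iii)] For $|t-T|\le2D$ we have $Y=(1+o(1))G$ and $\dot Y/Y=(T-t)/n+o(\kappa)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\lambda$ be one of the numbers $0$, $\pm\kappa$ and $(m+1)r-1$. Then $\varphi(s)\le Ce^{\lambda s}$ on $\mathbb R$, and hence
\begin{equation}\label{chernoff}
\varphi_j(s)\le Ce^{\lambda s}(1+\lambda)^{-j}.
\end{equation}
Also $|\dot\varphi|\le C\varphi$, so $|\dot\varphi_j|\le C\varphi_j$.

(i) By \eqref{chernoff} with $\lambda=(m+1)r-1$, and by \eqref{def_A},
\begin{equation}\label{SE}
S\le CRe^{-\nu\tau}e^{rt}E_m,\qquad e^{rt}E_{j-1}\le Ce^{-\nu\tau}E_j\quad(1\le j\le m).
\end{equation}
The series for $S$ may thus be differentiated term by term. The equation for $Y$ follows from $\dot E_0+E_0=0$ and
\[
\dot E_j+E_j=R\,q(0)e^{r(t-\tau)}E_{j-1}(t-\tau),\qquad
\dot S+S=R\,(PE_m+S)(t-\tau).
\]
Next,
\[
e^L(W-PY)=\big(q(0)e^{rt}-P\big)\sum_{j<m}E_j+(1-P)S .
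\]
On $\mathbb R$ we have $|q(0)e^{rt}-P|\le Ce^{rt}P$ and $|1-P|\le Ce^{-rt}P$. So \eqref{SE} gives $|W-PY|\le CRe^{-\nu\tau}PY$, and $Re^{-\nu\tau}=O(R^{-3})$. The last two claims follow from \eqref{SE}, $A_j=e^{O(\tau)}$, $t_0=-\Lambda/4$ and $L\ge\Lambda-O(\tau)$.

(ii) The terms $e^{-L}E_j$ are exponentially small for $t\ge t_0$. The $j$-th term of $e^{-L}S$ is
\[
Y_j(t)=(M/\mu)\,R^{j-n}\varphi_j(t-j\tau).
\]
Since $\varphi_j\le C$, the terms with $j\le n-5$ add up to $O(MR^{-5})=O(R^{-3})$. Taking $\lambda=\pm\kappa$ in \eqref{chernoff}, and using $\log(1+\lambda)\ge\lambda-\lambda^2$, we get
\begin{equation}\label{tail}
\varphi_j(s)\le CR^{j/n}e^{-\kappa|s-j|}.
\end{equation}
For $i\ge1$ and $t\le T+2D$, this gives $Y_{n+i}(t)\le CMR^{1+2i}e^{-i\kappa\tau/2}$. Since $\kappa\tau/\ell=\tau/D\to\infty$, these terms also add up to $O(R^{-3})$.

It remains to treat $n-4\le j\le n$. Since $D^3/n^2\to0$, Stirling's formula gives
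\[
\gamma_j(s)=\frac{1+o(1)}{\sqrt{2\pi n}}\,e^{-(s-j)^2/(2n)}\qquad\text{for }|s-j|\le21D .
\]
We also have $\dot\gamma_j(s)=\gamma_j(s)(j-1-s)/s$. Let $|s-j|\le20D$, and write $\varphi_j(s)$ and $\dot\varphi_j(s)$ as the integrals of $\varphi(v)\gamma_j(s-v)$ and $\varphi(v)\dot\gamma_j(s-v)$. Since $\gamma_j$ and $\dot\gamma_j$ are uniformly bounded, the range $|v|>\ell^2$ contributes $O(e^{-\nu\ell^2})$, which is smaller than any power of $1/R$. In the range $|v|\le\ell^2$ we use $\kappa\ell^2\to0$. The result is
\begin{equation}\label{gauss}
\varphi_j(s)=\frac{\mu+o(1)}{\sqrt{2\pi n}}\,e^{-(s-j)^2/(2n)},\qquad
\frac{\dot\varphi_j(s)}{\varphi_j(s)}=\frac{j-s}{n}+o(\kappa).
\end{equation}
For $|s-j|>20D$, both $\varphi_j(s)$ and the Gaussian are $O(R^{-19})$, by \eqref{tail} and $\kappa D=\ell$. This proves (ii).

(iii) For $|t-T|\le2D$, the bounds above show that $Y-Y_n$ and its derivative are $O(R^{-3})$. In this range $G\ge hR^{-2}$, so $R^{-3}=o(\kappa G)$. Now apply \eqref{gauss} with $j=n$.
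\end{proof}

Let $\Theta=4\max_{[0,1]}F$. Let $\theta\in(0,\Theta)$ be a constant, which will be taken small depending only on $r$ and $p$. Define $t_1<t_2<T<t_3$ by
\[
G(t_1)=\theta,\qquad G(t_2)=\Theta,\qquad t_3=T+D .
\]
Since $\log h=(1+o(1))\ell$, both $T-t_1$ and $T-t_2$ equal $(\sqrt2+o(1))D$. Therefore
\begin{equation}\label{times}
t_2-t_1=O(1/\kappa),\qquad t_3-t_1=o(\tau),\qquad G\ge\Theta\ \text{ on }[t_2,t_3].
\end{equation}
Write $Y^*(t)=\max_{[t_0,t]}Y$, with $Y^*(t)=0$ for $t<t_0$. By Lemma \ref{lem_pulse}(ii) and \eqref{orders},
\begin{equation}\label{Ystar}
\begin{aligned}
&Y^*(t_1)\le\theta+o(1),&&Y^*(t_3-\tau)=o(1),\\
&Y^*(t_2-\tau)=O(R^{-1}),\qquad&&Y^*(t_3-5\tau)=O(R^{-3}).
\end{aligned}
\end{equation}

Let $(x,y)$ be the solution with history $(L,z)$ at time $t_0$. Fix a tangent vector $(\hat L,\hat z)$ of norm at most one, and let $\partial$ denote the derivative in this direction at a fixed time. The numbers $t_1,t_2,t_3$ are not varied. Put
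\[
\alpha=\log\frac Xx,\qquad \beta=\log\frac yY,\qquad a=\frac{\partial x}{x},\qquad b=\frac{\partial y}{y},\qquad \omega=\frac{\partial w}{w}.
\]
Since $xp'(x)/p(x)$ is bounded on $(0,1]$, Lemma \ref{lem_pulse}(i) gives
\begin{equation}\label{wW}
\log(w/W)=\beta+O(|\alpha|+R^{-3}),\qquad \omega=b+O(|a|).
\end{equation}
With $B(t)=Rw(t-\tau)/y(t)>0$, we have $\dot y/y=B-1$ and
\begin{equation}\label{average}
\frac{d}{dt}\frac yY=\frac{RW(t-\tau)}{Y}\Big(\frac wW(t-\tau)-\frac yY\Big),\qquad
\dot b=B\,\big(\omega(t-\tau)-b\big).
\end{equation}

\begin{lemma}\label{lem_growth}
If $\theta$ is small enough, then $0\le\alpha\le1/10$ on $[t_0,t_1]$, and
\begin{align}
|\alpha|+|a|&\le C\big(Y^*(t)+R^{-3}\big)&&\text{on }[t_0-\tau,t_1],\label{est_prey}\\
|\beta|+|b+\hat L|&\le C\big(Y^*(t-\tau)+R^{-1}\big)&&\text{on }[t_0-\tau,t_3].\label{est_pred}
\end{align}
\end{lemma}

\begin{proof}
On $[t_0-\tau,t_0]$ all four quantities are $O(R^{-3})$, by \eqref{coord} and Lemma \ref{lem_pulse}(i). Suppose that $|\beta|\le1$ and $|b|\le2$ on $[t_0,\bar t\,]$, where $\bar t\le t_3$. We prove the estimates up to time $\bar t$. The right side of \eqref{est_pred} is $o(1)$, so by continuity we may then take $\bar t=t_3$.

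For $t_0\le t\le\min\{\bar t,t_1\}$ we have $y\le eY\le3\theta$, and
\[
\dot\alpha=-rX(1-e^{-\alpha})+yq(x),\qquad
\dot a=-x\big(r+yq'(x)\big)a-yq(x)b,
\]
with $\alpha(t_0)=a(t_0)=0$. Thus $\alpha\ge0$, and $r+yq'(x)\ge r/2$ if $\theta$ is small. On $[t_0,0]$ the function $y$ is exponentially small, and hence so are $\alpha$ and $a$. For $t\ge0$, as long as $\alpha\le1$, we have $rX(1-e^{-\alpha})\ge r\alpha/4$ and $x(r+yq'(x))\ge r/12$. This gives \eqref{est_prey} with a constant that does not depend on $\theta$. For small $\theta$ it follows that $\alpha\le1/10$ throughout.

By \eqref{average}, $(y/Y)(t)$ is a weighted average of $(y/Y)(t_0)$ and of the values of $w/W$ on $[t_0-\tau,t-\tau]$. The same holds for $b$ and $\omega$. Let $\rho(t)$ be the maximum of $|\beta|$ and $|b+\hat L|$ over $[t_0-\tau,t]$. Since $t_3-\tau<t_1$, formulas \eqref{wW} and \eqref{est_prey} give
\[
\rho(t)\le\rho\big(\max\{t-\tau,t_0\}\big)+C\big(Y^*(t-\tau)+R^{-3}\big),\qquad t_0\le t\le\bar t .
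\]
We iterate this inequality until $t_0$ is reached, which takes $O(R^2)$ steps. By \eqref{Ystar}, every step after the fourth adds only $O(R^{-3})$. This proves \eqref{est_pred}.
\end{proof}

Let $Q(t)=\int_{t_2}^ty\,ds$ for $t\ge t_2$, and $Q(t)=0$ for $t\le t_2$. Put $q_0=\frac12\min_{[0,1]}q$ and
\[
U(x)=\int_1^x\frac{dv}{p(v)},\qquad V=\partial\,U(x)=\frac{\partial x}{p(x)}=\frac{a}{q(x)} .
\]
Along the solution,
\begin{equation}\label{UV}
\frac{d}{dt}U(x)=F(x)-y,\qquad \dot V=F'(x)p(x)V-yb .
\end{equation}

\begin{lemma}\label{lem_crash}
If $\theta$ is small enough, then on $[t_1,t_3]$ we have $\dot x<0$, $x\le e^{-q_0Q}$ and $|a|\le C(1/\kappa+Q)$. Moreover,
\[
\int_{t_1}^{t_3}\big(x+|\partial x|\big)\,dt=O(1/\kappa).
\]
\end{lemma}

\begin{proof}
On $[t_1,t_2]$ we compare $\partial x$ with $\dot x$. Let $s_1=t_1-\ell^2$. For $t\in[s_1,t_2]$, both $\beta(t)$ and $\log(w/W)(t-\tau)$ are $O(1/R)$, by Lemma \ref{lem_growth}, \eqref{Ystar} and \eqref{wW}. Hence $1+\dot y/y=(1+O(1/R))(1+\dot Y/Y)$. By Lemma \ref{lem_pulse}(iii) and \eqref{orders},
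\[
\dot y/y=(\sqrt2+o(1))\kappa\ge\kappa\qquad\text{on }[s_1,t_2].
\]
With $H=r(1-2x)-yp'(x)$, we have
\[
\frac{d}{dt}\,\partial x=H\,\partial x-wb,\qquad \frac{d}{dt}\,\dot x=H\dot x-w\,\frac{\dot y}{y}.
\]
Put $\Phi(t)=\exp\int_{s_1}^tH\,ds$ and $\Psi(t)=\Phi(t)\int_{s_1}^tw\,\Phi^{-1}ds$. Since $\partial x(s_1)$ and $\dot x(s_1)$ are $O(1)$, variation of constants gives
\[
|\partial x|\le C\Phi+2\Psi,\qquad -\dot x\ge\kappa\Psi-C\Phi\qquad\text{on }[s_1,t_2].
\]
On $[s_1,t_1]$ we have $x\ge3/4$ and $y=\theta+o(1)$. There $w$ is bounded below by a positive constant, and $H\le-r/4$ if $\theta$ is small. It follows that $\Psi/\Phi\ge C^{-1}e^{r\ell^2/4}\ge R^2$ for $t\ge t_1$. So $|\partial x|\le3\Psi$ and $-\dot x\ge\kappa\Psi/2$ on $[t_1,t_2]$, and therefore
\[
\dot x<0\qquad\text{and}\qquad|\partial x|\le-6\dot x/\kappa\qquad\text{on }[t_1,t_2].
\]
On this interval $|\dot x|\le Cx$, and its length is $O(1/\kappa)$. This proves all the claims on $[t_1,t_2]$.

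On $[t_2,t_3]$ we have $\dot Q=y\ge\Theta/2\ge2\max F$. Hence $\dot x/x\le-q_0y$ and $x\le e^{-q_0Q}$. Using $Q$ as the variable of integration, we get $\int_{t_2}^{t_3}x\,dt=O(1)$. Since $V(t_2)=O(1/\kappa)$ and $|b|\le2$, Gronwall's inequality in \eqref{UV} gives $|V|\le C(1/\kappa+Q)$. Finally,
\[
\int_{t_2}^{t_3}|\partial x|\,dt\le C\int_0^\infty(1/\kappa+Q)e^{-q_0Q}\,dQ=O(1/\kappa).\qedhere
\]
\end{proof}

We can now follow the solution back to the cross section.

\begin{proof}[Proof of Theorem \ref{thm_map}]
{\em Step 1: the entry-exit relation.}
Since $D/\sqrt n\to\infty$, Lemmas \ref{lem_pulse}(iii) and \ref{lem_growth} give
\begin{equation}\label{mass}
\int_{t_1}^{t_3}y\,dt=M+o(\Lambda),\qquad \int_{t_1}^{t_3}yb\,dt=-\hat LM+o(\Lambda).
\end{equation}
By \eqref{UV}, $U(x(t_3))=-M+o(\Lambda)$, where $M\ge\bar y\Lambda/2$. On the other hand $U(x)=(\log x)/q(0)+O(1)$, so
\[
U(\sigma)=\bar y\,t_0+O(1)=-\bar y\Lambda/4+O(1).
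\]
Hence $x(t_3)<\sigma$. Let $t_4$ be the first time after $t_3$ with $x=\sigma$, or $t_3+4\Lambda$ if that comes first. On $[t_3,t_4]$ we have $\frac{d}{dt}U(x)\le\bar y+o(1)$, so $t_4-t_3\ge\Lambda/5$.

By Lemma \ref{lem_crash} and the first equation of \eqref{sys},
\begin{equation}\label{late}
\int_{t_1}^{t_4}x\,dt=O(1/\kappa),\qquad
\int_{t_1}^{t_4}w\,dt\le1+r\int_{t_1}^{t_4}x\,dt=O(1/\kappa).
\end{equation}
Before $t_1$ we have $w\le CY$. Also $\int_{-\infty}^{t_1}G\,dt\le\theta n/(T-t_1)=O(1/\kappa)$. So Lemma \ref{lem_pulse}(ii) and \eqref{orders} give
\begin{equation}\label{early}
R\int_{t_3-\tau}^{t_1}w\,dt\le C\Big(R\int_{-\infty}^{t_1}G\,dt+\int_{t_3}^\infty G\,dt+\frac MR+\frac{\tau}{R^2}\Big)=o(\Lambda).
\end{equation}
Since $y(t_3)\le2h$, the second equation of \eqref{sys} now yields
\begin{equation}\label{rest}
0\le\int_{t_3}^{t_4}y\,dt=y(t_3)-y(t_4)+R\int_{t_3-\tau}^{t_4-\tau}w\,dt\le o(\Lambda).
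\end{equation}
Integrating \eqref{UV} and using $F(x)=\bar y+O(x)$, we obtain
\[
U(x(t_4))=\bar y\,(t_4-t_1)-M+o(\Lambda).
\]
The left side is negative and $M\le3\bar y\Lambda$. Hence $t_4<t_3+4\Lambda$, so $x(t_4)=\sigma$ and
\begin{equation}\label{exit}
t_4-t_1=\chi_n(L)+t_0+o(\Lambda).
\end{equation}

{\em Step 2: the value of $f$.}
Since $\dot y\ge-y$, we have $y(t-\tau)\le e^\tau y(t)$, and therefore
\begin{equation}\label{Bsmall}
B(t)\le CRe^\tau x(t-\tau)\qquad\text{for }t\ge t_3 .
\end{equation}
On $[t_3,t_3+\tau]$ we have $e^{-\tau}\le y\le CR^2$, because $1\le y(t_3)\le R$ and $w\le CR$ before $t_3$. On $[t_3+\tau,t_4]$ the function $B$ is exponentially small, by \eqref{Bsmall}. Thus
\begin{equation}\label{decay}
y\le CR^2\qquad\text{and}\qquad\log y(t)=-(t-t_1)+O(\tau)\qquad\text{on }[t_3,t_4].
\end{equation}
In particular $y$ is exponentially small on $[t_4-\tau,t_4]$, and $\dot x(t_4)>0$.

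On $[t_0,\tau]$ the function $y$ is exponentially small as well, so $x$ increases there as long as $x\le3/4$. Since $e^{-1/10}X\le x\le X$, it crosses $1/2$ at a time $O(1)$. On $[\tau,t_1]$ we have $x\ge3/4$, on $[t_1,t_3]$ we have $\dot x<0$, and on $[t_3,t_4)$ we have $x<\sigma$. Hence $t_*=t_4$, and the set where $x>1/2$ is an interval of length $T+O(D)$. By \eqref{exit} and \eqref{decay},
\[
f=-\log y(t_*)-t_0=\chi_n(L)+o(\Lambda).
\]
In the variables $(\log x,\log y)$, system \eqref{sys} has a $C^1$ right side, so its solutions depend on the initial data in a $C^1$ way \cite[Chapter 2]{HVL}. After one delay, the history is a $C^1$ function of the time and the data jointly. Since $\dot x(t_*)>0$, the implicit function theorem shows that $t_*$ and $\Pi$ are $C^1$.

{\em Step 3: the variations after the crash.}
We claim that
\begin{equation}\label{after}
b=O(\tau)\qquad\text{and}\qquad a=O(R^2\Lambda^2)\qquad\text{on }[t_3,t_*].
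\end{equation}
Let $t\in[t_3,t_3+\tau]$ and $s=t-\tau$. By Lemmas \ref{lem_growth} and \ref{lem_crash}, $|\omega(s)|\le C(1/\kappa+Q(s))\le C\Lambda$. If $q_0Q(s)\le3\tau$, then $\omega(s)=O(\tau)$. Otherwise $x(s)\le e^{-3\tau}$, and \eqref{Bsmall} gives $B(t)|\omega(s)|\le e^{-\tau}$. In both cases
\[
\dot b=B\,\big(O(\tau)-b\big)+O(e^{-\tau}).
\]
Since $B>0$, it follows that $b=O(\tau)$ on $[t_3,t_3+\tau]$.

On $[t_3,t_*]$ we have $p(x)\le C\sigma$ and $y\le CR^2$, and $V(t_3)=O(\Lambda)$. As long as $|b|\le\Lambda$, equation \eqref{UV} therefore gives $V=O(R^2\Lambda^2)$. Then, by \eqref{average}, $\dot b$ is exponentially small for $t\ge t_3+\tau$. So $b$ remains $O(\tau)=o(\Lambda)$ up to $t_*$, and \eqref{after} is proved. In particular $\partial x=xa$ is exponentially small on $[t_3,t_*]$, and Lemma \ref{lem_crash} gives
\begin{equation}\label{intxi}
\int_{t_1}^{t_*}|\partial x|\,dt=O(1/\kappa).
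\end{equation}

{\em Step 4: the derivative of $f$.}
The first equation of \eqref{sys} gives $\partial w=r(1-2x)\,\partial x-\frac{d}{dt}\partial x$. By \eqref{intxi}, the integral of $\partial w$ over $[t_1,t_*-\tau]$ is $O(1/\kappa)$. Before $t_1$ we have $|\partial w|\le Cw$, so \eqref{early} applies. The second equation of \eqref{sys} then gives
\[
\int_{t_3}^{t_*}yb\,dt=(yb)(t_3)-(yb)(t_*)+R\int_{t_3-\tau}^{t_*-\tau}\partial w\,dt=o(\Lambda).
\]
Combining this with \eqref{UV}, \eqref{mass}, \eqref{intxi} and $V(t_1)=O(1)$, we find that $V(t_*)=\hat LM+o(\Lambda)$. Differentiating the identity $U(x(t_*))=U(\sigma)$, we obtain
\[
\partial t_*=-\frac{V(t_*)}{F(\sigma)-y(t_*)}=-\hat L\,\chi_n(L)+o(\Lambda).
\]
Hence, by \eqref{after},
\[
\partial f=-b(t_*)+\big(1-B(t_*)\big)\,\partial t_*=-\hat L\,\chi_n(L)+o(\Lambda).
\]
This holds uniformly over all $(\hat L,\hat z)$ of norm at most one, which gives the estimates for $\partial_Lf$ and $\partial_zf$.

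{\em Step 5: the component $g$.}
By \eqref{coord},
\[
g(L,z)(s)=R^3\int_{t_*}^{t_*+s}\Gamma\,dt,\qquad\text{where}\quad \Gamma=\big(-rx-yq(x),\ B\big).
\]
On $[t_*-\tau,t_*]$ the functions $x$, $y$ and $B$ are exponentially small. By \eqref{after}, so are $\Gamma$ and $\partial\Gamma$. Since $\partial t_*=O(\Lambda)$, both $g$ and $\partial g$ are exponentially small.
\end{proof}

\section{Discussion}\label{sec_disc}

We have shown that one maturation delay is enough to make a predator-prey system with logistic prey chaotic. In the region \eqref{region}, the return map is close, together with its derivative, to the explicit maps $L\mapsto\chi_n(L)$. Each branch is strongly expanding and covers the domains of all the branches. The resulting horseshoe has about $R^2(\log R)^{-5/2}$ symbols, so the entropy per crash of the prey is unbounded over the region.

The two inequalities in \eqref{range} have different roles. The lower bound on $R$ makes the prey scarce for much longer than one delay, so that the past of the system is reduced essentially to the single number $L$. The upper bound keeps the generations of the predator separate until the next crash. The size of the pulse that causes the crash then depends sensitively on $L$. Condition \eqref{cond_r} is used only to make the first pulse narrow, and we have not treated the case where $d/r$ is an integer.

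For the linear response, Example \ref{ex_linear} shows that raising the carrying capacity creates an interval of delays with chaotic solutions, although the system without delay does not oscillate at all. Our results are asymptotic, and they do not cover the particular parameter values simulated in \cite{FW}. The set $\Omega$ is of saddle type, and we do not prove that \eqref{model} has a strange attractor.

\end{document}
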